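\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newmdtheoremenv{result}{Result}
\theoremstyle{definition}
\newmdtheoremenv{distribution}{Distribution}
\newmdtheoremenv{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}[1]{\mathcal{D}^{(#1)}}
\newcommand{\DM}[1]{\mathcal{D}_{\mathsf{MM}}^{(#1)}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Round-Communication Tradeoff\\
for Maximal Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
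\maketitle

\begin{abstract}
We study the maximal independent set (MIS) problem in the shared blackboard
model, where each vertex of an $n$-vertex graph is a player who knows its
neighbors and broadcasts one message per round. Assadi, Kol, and Zhang
[FOCS 2022] showed that $r$-round protocols need messages of
$\Omega(n^{1/20^{r+1}})$ bits.

We give a short, self-contained proof of their theorem, with the better bound
$\Omega(n^{1/(3^r-1)})$. The same bound follows for maximal and approximate
bipartite matching.

The original proof tracks, round after round, the correlations that shared edges
create between otherwise independent subproblems. We instead \textbf{guess} all
messages of the few vertices that can create them. The guess is right with
exponentially small probability, and an elementary \textbf{direct product} lemma
pays for this loss. Information theory is needed only for the first round.
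\end{abstract}

\section{Introduction}

Take an undirected graph on $n$ vertices, and let each vertex be a player who
knows only its own neighbors. In every round, all players post a message at the
same time on a blackboard that everybody can read. In the end, a referee must
announce a solution from the blackboard alone. This is the \emph{shared
blackboard model with vertex-partitioned inputs}. Its distinctive feature is that
every edge is known to two players. Protocols can make unexpected use of this,
for example to decide connectivity with one round of polylogarithmic
messages~\cite{AGM12}, and lower bound proofs have to cope with it.

For \emph{maximal independent set} (MIS), Luby's algorithm~\cite{Lub85} takes
$O(\log n)$ rounds with short messages, while a single round needs messages of
$\Omega(n^{1/2-\eps})$ bits for every $\eps>0$~\cite{AKO20}. Between these
extremes, Assadi, Kol, and Zhang~\cite{AKZ22} proved that $r$ rounds need
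$\Omega(n^{1/20^{r+1}})$ bits. They built on the work of Alon, Nisan, Raz, and
Weinstein~\cite{ANRW15} on matchings without shared edges. Their proof is the
only one we know of, and its hardest part concerns a single issue. Shared edges
let a protocol correlate parts of the input that started out independent, and
this correlation has to be bounded in every round. It is natural to ask:
\begin{quote}
\emph{Can the tradeoff for MIS be proved without analyzing these correlations?}
\end{quote}
We show that it can, and that the shorter argument gives a better exponent.

\subsection{Our Contributions}

\begin{result}\label{res:mis}
For $r\ge1$, a randomized $r$-round protocol that finds an MIS with any constant
success probability has messages of $\Omega(n^{1/(3^r-1)})$ bits. The hidden
constant does not depend on $r$.
\end{result}

Since $3^r-1<20^{r+1}$, this contains the main theorem of~\cite{AKZ22}; the case
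$r=0$ is the base of our induction. The same lemmas also give the second theorem
of that paper.

\begin{result}\label{res:mm}
The same bound holds for maximal matching, and for any constant-factor
approximation of maximum matching, even on bipartite graphs.
\end{result}

\paragraph{Our techniques.}
The hard instances are those of~\cite{AKZ22}, with smaller parameters and a grid
layout. The reason why the first round is useless also comes
from~\cite{ANRW15,AKZ22}. What is new is the treatment of the later rounds. The
partial-input embedding of~\cite{AKZ22}, its non-simultaneous simulation, and
the information bounds behind them (Lemma~5.5, Claim~5.6, and Corollary~5.7 of
the arXiv version) are replaced by one uniformly random guess and a short
induction (Lemmas~\ref{lem:product} and~\ref{lem:guess}). The whole proof of
Result~\ref{res:mis} is in Sections~\ref{sec:dist} and~\ref{sec:proof}. It uses
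no result from the papers above.

\subsection{Further Implications and Related Work}

\paragraph{Broadcast congested clique and distributed sketching.}
These are other names for our model. With polylogarithmic messages, both results
give $\Omega(\log\log n)$ rounds, as in~\cite{AKZ22}. For one-round sketches they
give $\Omega(\sqrt n)$ bits, slightly sharpening~\cite{AKO20}. The idea that a
small set of shared vertices cannot say much in total appears
in~\cite{NY19,AKO20,AKZ22}, where it is used through mutual information.

\paragraph{Streaming algorithms.}
Later work proved $\Omega(\log\log n)$-pass semi-streaming lower bounds for
MIS~\cite{AKNS24} and for approximate matching in dynamic
streams~\cite{ABKNS25}. These concern inputs partitioned by edges, and we do not
use their techniques.

\paragraph{Help bits and direct products.}
Guessing a short piece of advice and then applying a direct product theorem is a
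known method in query complexity; see, e.g.,~\cite{KSW07}. Nisan, Rudich, and
Saks~\cite{NRS94} studied help bits and products for decision trees, and
Lemma~\ref{lem:product} is the blackboard analogue of their product theorem. Our
contribution is to observe that this method disposes of edge-sharing in the
instances of~\cite{AKZ22}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[t]=\{1,\dots,t\}$, and $\log$ has base two. Total variation distance
is denoted by $\|\mu-\nu\|$, entropy by $\HH$, and mutual information by $\II$.
The three standard facts that we need about them are in Appendix~\ref{app:info}.

\subsection{The Shared Blackboard Model}

The vertices carry distinct IDs from $[n]$. A player's input consists of $n$, its
own ID, and the set of IDs of its neighbors. Its message in a round may depend on
this input, on all messages of earlier rounds, and on public and private coins.
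The referee sees the final blackboard and the public coins, and may toss coins of
its own. The \emph{bandwidth} $k$ is the largest length of a message.

A message of at most $k\ge1$ bits can be encoded in exactly $k+1\le2k$ bits. At
the cost of a factor two, we therefore assume that all messages have exactly $k$
bits. We also take the rules of a protocol to be defined on every blackboard
content, including those that never arise.

A protocol for $n$ vertices yields one for fewer vertices: add isolated vertices,
simulate them with public coins, and drop them from the output.

\paragraph{The value of a distribution.}
Fix $k$. A \emph{score} is a function $\phi(G,y)\ge0$ of a graph $G$ and an
output $y$. For a distribution $\mu$ over graphs on a fixed vertex set, let
$\val_t(\mu)$ be the largest expected score of a $t$-round protocol with
bandwidth $k$ on $G\sim\mu$. Fixing the coins shows that a deterministic protocol
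attains it. If the score takes values in $[0,1]$, then
\begin{equation}\label{eq:lip}
\val_t(\nu)\le\val_t(\mu)+\|\nu-\mu\|,
\end{equation}
because the expected score of each protocol obeys this inequality. Until
Section~\ref{sec:mm}, the score is $1$ if $y$ is an MIS of $G$ and $0$ otherwise,
so $\val_t$ is just the best success probability.

\section{Technical Overview}

\subsection{An Overview of~\cite{AKZ22}}

An $r$-round instance contains many disjoint and independent $(r-1)$-round
instances, called \emph{principal blocks}, at least half of which must be solved.
It also contains a much smaller set of \emph{fooling vertices}. Each principal
vertex receives many fake neighborhoods among the fooling vertices. In the first
round it cannot tell them from its true neighborhood, so its first message says
almost nothing about its block.

The trouble is that the fooling vertices speak too. They see edges of all blocks,
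so their messages correlate the blocks, after which any block can reveal
information about any other. The proof in~\cite{AKZ22} simulates a single block.
In each round it samples the messages of everyone else from suitable conditional
distributions, and shows that for an average block the sampling errors stay
small.

\subsection{Our Approach}

\paragraph{Idea one: guess the fooling messages.}
Suppose that the fooling vertices send $s$ bits over the whole protocol. Replace
these bits by a public random string, which is correct with probability $2^{-s}$.
Now an edge to a fooling vertex is seen by just one active player, and amounts to
that player's private randomness. The blocks no longer share anything.

\paragraph{Idea two: keep all the blocks.}
A loss of $2^{-s}$ would be fatal for a single block, so we consider $p$ blocks
together. They have independent inputs and \emph{disjoint sets of players}, and
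in this situation optimal success probabilities multiply exactly. If each block
can be solved with probability at most $1/2$ after the first round, then the
original protocol solves all of them with probability at most $2^s\cdot2^{-p}$.
Taking $p=2s$ finishes the argument. As a by-product, errors do not accumulate
along the recursion.

\section{A Hard Distribution for Maximal Independent Set}\label{sec:dist}

\begin{theorem}[Result~\ref{res:mis}, formal]\label{thm:mis}
For every $\rho>0$ there is $c>0$ such that the following holds for all
$n,r,k\ge1$. If an $r$-round protocol with bandwidth $k$ finds an MIS of every
$n$-vertex graph with probability at least $\rho$, then
$k\ge c\cdot n^{1/(3^r-1)}$. Without communication, success probability $\rho$ is
impossible once $n\ge1/c$.
\end{theorem}

Fix $k\ge1$ and an integer $\ell\ge2$ such that $\delta:=2^{-\ell}<\rho$. We
define distributions $\D{r}$ over graphs on $[n_r]$ by recursion.

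\begin{distribution}
The distribution $\D{0}$, with $n_0=2\ell$. Split the vertices into $\ell$ fixed
pairs, and make each pair an edge independently with probability $1/2$.
\end{distribution}

\begin{lemma}[Base Case]\label{lem:base}
$\val_0(\D{0})\le\delta$.
\end{lemma}

\begin{proof}
An MIS contains both vertices of a pair exactly when the pair is not an edge. So
a fixed set is an MIS of at most one of the $2^\ell$ equally likely graphs.
\end{proof}

\begin{distribution}\label{dist:r}
The distribution $\D{r}$, for $r\ge1$.

\smallskip\noindent
\textbf{Parameters:} $\mu=\D{r-1}$, \ $m=n_{r-1}$, \ $f=64mk/\delta$, \
$s=2rkmf$, \ $p=2s$.

\smallskip\noindent
The vertices $(a,i)$ form a grid with rows $a\in[m]$ and $N=2(p+f)$ columns, so
$n_r=mN$. The columns are split into two \emph{sides}. Side $h\in\{1,2\}$ has a
set $P_h$ of $p$ \emph{principal} columns and a set $F_h$ of $f$ \emph{fooling}
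columns. A vertex is principal or fooling according to its column. All random
choices below are independent.
\begin{enumerate}
\item On each principal column $i$, place a graph $B_i\sim\mu$.
\item For each side $h$, each vertex $(a,i)$ with $i\in P_h$, and each
$j\in F_h$, draw a fresh graph from $\mu$. Join $(a,i)$ to $(b,j)$ for every
neighbor $b$ of $a$ in that graph.
\item Join every fooling vertex of side $1$ to every fooling vertex of side $2$.
\item Give the IDs $(a-1)N+1,\dots,aN$ to the vertices of row $a$ in uniformly
random order, for each $a\in[m]$. Call the resulting assignment $\sigma$.
\end{enumerate}
\end{distribution}

There are $2mf$ fooling vertices, so in $r$ rounds they send exactly $s$ bits.
The purpose of the two sides, which we take from~\cite{AKZ22} (see
also~\cite{AKO20}), is the following property.

\begin{claim}\label{clm:side}
For every MIS $\Gamma$ of a graph drawn from $\D{r}$, there is a side $h$ such
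that $\Gamma$ restricted to column $i$ is an MIS of $B_i$ for all $i\in P_h$.
\end{claim}

\begin{proof}
By Step~3, $\Gamma$ contains no fooling vertex of some side $h$. A vertex in a
column $i\in P_h$ is adjacent only to vertices of its column and to fooling
vertices of side $h$. So if it is not in $\Gamma$, it has a neighbor in $\Gamma$
inside column $i$.
\end{proof}

The number of vertices satisfies
$n_r=2m(p+f)\le10rkm^2f=(640/\delta)\,rk^2n_{r-1}^3$. Hence the next claim
applies with $C=640/\delta$.

\begin{claim}\label{clm:size}
Suppose that $C\ge2$, $n_0\le C$, and $n_r\le C^rk^2n_{r-1}^3$ for all $r\ge1$.
Then $n_r\le(C^3k)^{3^r-1}$ for all $r\ge1$.
\end{claim}

\begin{proof}
Iterating $kn_r\le C^r(kn_{r-1})^3$ gives
\[
3^{-r}\log(kn_r)\le\log(kn_0)+\log C\cdot\sum_{t\ge1}t3^{-t}\le\log(kC^2).
\]
Thus $n_r\le C^{2\cdot3^r}k^{3^r-1}$, and $2\cdot3^r\le3(3^r-1)$.
\end{proof}

\section{The Lower Bound for Maximal Independent Set}\label{sec:proof}

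The theorem follows from one inductive step.

\begin{lemma}[Round Elimination]\label{lem:elim}
For $r\ge1$, if $\val_{r-1}(\D{r-1})\le\delta$, then $\val_r(\D{r})\le\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Lemmas~\ref{lem:base} and~\ref{lem:elim} give $\val_r(\D{r})\le\delta<\rho$ for
all $r\ge0$. A protocol with success probability $\rho$ on all $n$-vertex graphs
must therefore have $n<n_r$. Without communication this says $n<n_0\le C$. For
$r\ge1$, Claim~\ref{clm:size} turns it into $k>n^{1/(3^r-1)}/C^3$.
\end{proof}

To prove Lemma~\ref{lem:elim}, fix a deterministic $r$-round protocol $\pi$ with
bandwidth $k$, and run it on Distribution~\ref{dist:r}. We use the following
notation.
\begin{itemize}
\item For a principal vertex $u$, $B(u)$ and $T(u)$ are the edges at $u$ created
in Steps~1 and~2, respectively, and $M(u)$ is its first message. Given $\sigma$,
this message is a function of $B(u)$ and $T(u)$.
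\item $M_i$ lists the first messages of principal column $i$, and $M$ lists those
of all principal columns.
\item $\mu_i$ is the distribution of $B_i$ conditioned on $(\sigma,M_i)$, and
$d_i=\|\mu_i-\mu\|$. Both are functions of $(\sigma,M_i)$.
\item $y_i$ is the part of the output of $\pi$ that lies inside column $i$. It is
a function of $\sigma$ and the final blackboard.
\end{itemize}
The next three lemmas hold for any score and any $\mu$, $f$, $p$ (with
$s=2rkmf$), whether or not Step~3 is performed. The first one is the symmetry
argument of~\cite{ANRW15,AKZ22}.

\begin{lemma}[First Round]\label{lem:first}
For every principal column $i$, $\E[d_i^2]\le mk/f$.
\end{lemma}

\begin{proof}
Let $i\in P_h$, and fix a vertex $u=(a,i)$. For $j\in\{i\}\cup F_h$, let $X_j$ be
the set of rows $b$ such that $u$ is adjacent to $(b,j)$. These $f+1$ sets are
independent and identically distributed. They are independent of $\sigma$, and
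none contains $a$.

Given $j\in F_h$, exchange $X_i$ with $X_j$, and exchange the IDs of $(b,i)$ and
$(b,j)$ for every $b\ne a$. This preserves the joint distribution of the sets and
$\sigma$, and it acts on $\sigma$ by a fixed bijection. It changes neither the ID
of $u$ nor the set of IDs of its neighbors, so it does not change $M(u)$. Hence
the $f+1$ quantities $\II(M(u);X_j\mid\sigma)$ are equal. Their sum is at most
$k$ by Fact~\ref{fact:info}(1). Since $X_i$ encodes $B(u)$, we get
$\II(M(u);B(u)\mid\sigma)\le k/f$.

Given $\sigma$ and $B_i$, the $m$ messages of column $i$ are independent, because
the $T(u)$ are. Moreover, $M(u)$ depends on $B_i$ only through $B(u)$. As $B_i$
has distribution $\mu$ given $\sigma$, parts (3) and (2) of Fact~\ref{fact:info}
give
\[
\E[d_i^2]\le\II(M_i;B_i\mid\sigma)\le\sum_u\II(M(u);B_i\mid\sigma)
=\sum_u\II(M(u);B(u)\mid\sigma)\le\frac{mk}{f}.\qedhere
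\]
\end{proof}

The second lemma says that unrelated groups of players gain nothing from hearing
each other.

\begin{lemma}[Direct Product]\label{lem:product}
Let $G_1\sim\nu_1,\dots,G_q\sim\nu_q$ be independent graphs, held by disjoint
groups of players. If all groups run a $t$-round protocol with bandwidth $k$ on
one blackboard, and the referee outputs $(o_1,\dots,o_q)$, then
\[
\E\prod_i\phi(G_i,o_i)\le\prod_i\val_t(\nu_i).
\]
\end{lemma}

\begin{proof}
Fix the coins and induct on $t$. For $t=0$ the outputs are constants, and the
expectation factors. For $t\ge1$, let $W_i$ be the first-round messages of group
$i$, a function of $G_i$. Conditioned on all the $W_i$, the graphs remain
independent, and $G_i$ has distribution $\dist(G_i\mid W_i)$. By induction and
the independence of the $W_i$,
\[
\E\prod_i\phi(G_i,o_i)\le\E\prod_i\val_{t-1}\big(\dist(G_i\mid W_i)\big)
=\prod_i\E\,\val_{t-1}\big(\dist(G_i\mid W_i)\big).
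\]
The $i$-th factor on the right is at most $\val_t(\nu_i)$: group $i$ can achieve
it alone, by posting $W_i$ and then running an optimal $(t-1)$-round protocol for
$\dist(G_i\mid W_i)$.
\end{proof}

The third lemma removes the first round and the fooling vertices together.

\begin{lemma}[Guessing]\label{lem:guess}
For every set $I$ of principal columns and every possible value of $(\sigma,M)$,
\[
\E\Big[\prod_{i\in I}\phi(B_i,y_i)\Bigm|\sigma,M\Big]
\le2^s\prod_{i\in I}\val_{r-1}(\mu_i).
\]
\end{lemma}

\begin{proof}
Condition on $(\sigma,M)$ throughout. The probability of an outcome of Steps~1
and~2 is then proportional to
\[
\prod_{i\in P_1\cup P_2}\Big(\mu(B_i)\prod_{u\text{ in column }i}
\lambda_u(T(u))\cdot
\mathbf{1}\big[u\text{ sends }M(u)\text{ on seeing }B(u),T(u)\big]\Big),
\]
where $\lambda_u$ is the unconditioned distribution of $T(u)$. This product form
shows two things. First, different principal columns, each taken with its sets
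$T(u)$, are independent, and $B_i\sim\mu_i$. Second, given all the $B_i$, the
sets $T(u)$ are independent, and the distribution of $T(u)$ depends only on
$B(u)$. We can therefore define the following protocol.

\begin{algorithm}
An $(r-1)$-round protocol $\tau$ for independent inputs $B_i\sim\mu_i$, $i\in I$.
The values $\sigma$ and $M$ are built into it.
\begin{enumerate}
\item Each player $u$ privately samples $T(u)$ given $B(u)$.
\item Public coins sample the principal columns outside $I$, with their sets
$T(u)$. They also sample an independent uniform string $Z\in\{0,1\}^s$.
\item The players run $\pi$. They read the fooling messages of all $r$ rounds
from $Z$, and the first messages of the principal vertices from $M$. In rounds
$2,\dots,r$, each player posts its own message. Everybody can compute the
messages of the principal columns outside $I$.
\item The referee outputs $(y_i)_{i\in I}$, computed from the simulated
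blackboard.
\end{enumerate}
\end{algorithm}

The input and the samples determine a graph $G$ that has exactly the right
conditional distribution and is independent of $Z$. Let $z(G)\in\{0,1\}^s$ be
what the fooling vertices send in the true run of $\pi$ on $G$. For every $G$, we
have $Z=z(G)$ with probability $2^{-s}$. In that event the simulated blackboard
is the true one, by induction over the rounds. Scores are nonnegative, so the
expected product of scores under $\tau$ is at least $2^{-s}$ times the left side
of the lemma. By Lemma~\ref{lem:product}, it is at most
$\prod_{i\in I}\val_{r-1}(\mu_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Fix a side $h$. Let $S_h$ be the event that $y_i$ is an MIS of $B_i$ for all
$i\in P_h$, and let $d$ be the average of $d_i$ over $i\in P_h$. By convexity and
Lemma~\ref{lem:first}, $\E[d^2]\le mk/f=\delta/64$. Markov's inequality gives
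$\Pr[d>1/4]\le\delta/4$.

Consider any $(\sigma,M)$ for which $d\le1/4$. By~\eqref{eq:lip} and the
hypothesis, $\val_{r-1}(\mu_i)\le\delta+d_i$. Lemma~\ref{lem:guess}, the AM--GM
inequality, and $\delta\le1/4$ now give
\[
\Pr[S_h\mid\sigma,M]\le2^s\prod_{i\in P_h}(\delta+d_i)\le2^s(\delta+d)^p
\le2^{s-p}=2^{-s}\le\frac{\delta}{4},
\]
where the last step uses $s\ge f\ge4/\delta$. Hence $\Pr[S_h]\le\delta/2$. By
Claim~\ref{clm:side}, $\pi$ succeeds only if $S_1$ or $S_2$ occurs, which has
probability at most $\delta$.
\end{proof}

\section{The Lower Bound for Approximate Bipartite Matching}\label{sec:mm}

We use the error model of~\cite{ANRW15,AKZ22}. A protocol is
\emph{$\alpha$-approximate} if it always outputs a set $\Gamma$ of disjoint
pairs, and on every input $G$, the expectation of $|\Gamma\cap E(G)|$ is at least
$1/\alpha$ times the size of a maximum matching. A protocol that finds a maximal
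matching with probability $\rho$ is $(2/\rho)$-approximate, once outputs that are
not sets of disjoint pairs are replaced by $\emptyset$. So it suffices to treat
approximation.

\begin{theorem}[Result~\ref{res:mm}, formal]\label{thm:mm}
For every $\alpha\ge1$ there is $c>0$ such that the following holds for all
$n,r,k\ge1$. An $\alpha$-approximate $r$-round protocol with bandwidth $k$ for
$n$-vertex bipartite graphs has $k\ge c\cdot n^{1/(3^r-1)}$. Without
communication, no protocol is $\alpha$-approximate once $n\ge1/c$.
\end{theorem}

\subsection{A Hard Distribution for Approximate Matching}

Let $\eta=1/(21\lceil\alpha\rceil)$ and $\eps_r=\eta/2^r$.

\begin{distribution}
The distribution $\DM{0}$ is a uniformly random perfect matching between two
fixed sets of $1/\eta$ vertices each. For $r\ge1$, $\DM{r}$ is
Distribution~\ref{dist:r} without Step~3 and with parameters
\[
\mu=\DM{r-1},\qquad m=n_{r-1},\qquad f=mk/\eps_r^2,\qquad s=2rkmf,\qquad
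p=s/\eps_r^2 .
\]
\end{distribution}

These graphs have a fixed bipartition. Indeed, each row has a fixed set of IDs,
and inductively every edge joins two rows from opposite parts of the bipartition
for $\mu$.

They also have large matchings. The principal columns contain a fraction
$p/(p+f)\ge1-\eps_r$ of the vertices. By induction, some matching covers a
fraction at least $\prod_{t=1}^r(1-\eps_t)\ge1-\eta\ge1/2$ of the vertices, and
so has at least $n_r/4$ edges.

Finally, $n_r\le4mp=8r\,16^r\eta^{-4}k^2n_{r-1}^3$, so Claim~\ref{clm:size}
applies with $C=256/\eta^4$.

\subsection{Proof of the Lower Bound for Approximate Matching}

Outputs are now sets of disjoint pairs. For a graph $G$, let
$g(G,y)=|y\cap E(G)|/|V(G)|\in[0,1]$. Let $v_r$ be $\val_r(\DM{r})$ for the score
$g$.

\begin{lemma}[Round Elimination]\label{lem:elim-mm}
For $r\ge1$, $v_r\le v_{r-1}+4\eps_r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
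On $\DM{0}$, a fixed output has at most $1/\eta$ pairs, and each is an edge with
probability at most $\eta$. So $v_0\le1/n_0\le\eta$, and Lemma~\ref{lem:elim-mm}
gives $v_r\le5\eta<1/(4\alpha)$ for all $r\ge0$. An $\alpha$-approximate protocol
for $n\ge n_r$ vertices would give $v_r\ge1/(4\alpha)$. Hence $n<n_r$, and
Claim~\ref{clm:size} finishes the proof as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim-mm}]
Write $\eps=\eps_r$. Let $\pi$ be a deterministic protocol attaining $v_r$, and
use the notation of Section~\ref{sec:proof} with the score $\phi=e^{\eps g}$.
By~\eqref{eq:lip}, every $(r-1)$-round protocol has $\E[g]\le v_{r-1}+d_i$ on
$\mu_i$. Since $\phi\le1+\eps g+\eps^2$, it follows that
\[
\val_{r-1}(\mu_i)\le\exp\big(\eps(v_{r-1}+d_i+\eps)\big).
\]
Let $Y$ be the average of $g(B_i,y_i)$ over all $2p$ principal columns. Jensen's
inequality and Lemma~\ref{lem:guess} give
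\[
\exp\big(2p\eps\,\E[Y\mid\sigma,M]\big)
\le2^s\prod_{i\in P_1\cup P_2}\exp\big(\eps(v_{r-1}+d_i+\eps)\big).
\]
Take natural logarithms and average over $(\sigma,M)$. Lemma~\ref{lem:first}
gives $\E[d_i]\le\sqrt{mk/f}=\eps$, so
\[
\E[Y]\le\frac{s}{2p\eps}+v_{r-1}+2\eps\le v_{r-1}+3\eps .
\]
The output has $2pmY$ true edges inside principal columns. Its other true edges
are disjoint and touch fooling vertices, so there are at most $2mf$ of them. As
$n_r\ge2pm$, we get $v_r\le\E[Y]+f/p\le v_{r-1}+4\eps$.
\end{proof}

\begin{thebibliography}{ABKNS25}

\bibitem[ABKNS25]{ABKNS25}
S.~Assadi, S.~Behnezhad, C.~Konrad, K.~K. Naidu, and J.~Sundaresan.
Settling the pass complexity of approximate matchings in dynamic graph streams.
In \emph{SODA}, 2025. arXiv:2407.21005.

\bibitem[AGM12]{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

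\bibitem[AKNS24]{AKNS24}
S.~Assadi, C.~Konrad, K.~K. Naidu, and J.~Sundaresan.
$O(\log\log n)$ passes is optimal for semi-streaming maximal independent set.
In \emph{STOC}, 2024. arXiv:2312.13178.

\bibitem[AKO20]{AKO20}
S.~Assadi, G.~Kol, and R.~Oshman.
Lower bounds for distributed sketching of maximal matchings and maximal
independent sets. In \emph{PODC}, 2020.

\bibitem[AKZ22]{AKZ22}
S.~Assadi, G.~Kol, and Z.~Zhang.
Rounds vs communication tradeoffs for maximal independent sets.
In \emph{FOCS}, 2022. arXiv:2209.09049.

\bibitem[ANRW15]{ANRW15}
N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein.
Welfare maximization with limited interaction. In \emph{FOCS}, 2015.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem[K\v{S}W07]{KSW07}
H.~Klauck, R.~\v{S}palek, and R.~de~Wolf.
Quantum and classical strong direct product theorems and optimal time-space
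tradeoffs. \emph{SIAM J. Comput.}, 36(5), 2007.

\bibitem[Lub85]{Lub85}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
In \emph{STOC}, 1985.

\bibitem[NRS94]{NRS94}
N.~Nisan, S.~Rudich, and M.~Saks.
Products and help bits in decision trees. In \emph{FOCS}, 1994.

\bibitem[NY19]{NY19}
J.~Nelson and H.~Yu.
Optimal lower bounds for distributed and streaming spanning forest computation.
In \emph{SODA}, 2019.

\end{thebibliography}

\appendix
\section{Basic Tools From Information Theory}\label{app:info}

The following are textbook facts~\cite{CT06}, used only in
Lemma~\ref{lem:first}.

\begin{fact}\label{fact:info}
Let $W$, $X$, and $Y$ be random variables with finite ranges.
\begin{enumerate}
\item[(1)] If $X=(X_1,\dots,X_q)$ has independent coordinates given $Y$, and $W$
is a $k$-bit string, then $\sum_j\II(W;X_j\mid Y)\le\II(W;X\mid Y)\le k$.
\item[(2)] If $W=(W_1,\dots,W_q)$ has independent coordinates given $(X,Y)$, then
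$\II(W;X\mid Y)\le\sum_j\II(W_j;X\mid Y)$.
\item[(3)] $\E\,\|\dist(X\mid W,Y)-\dist(X\mid Y)\|^2\le\II(W;X\mid Y)$.
\end{enumerate}
\end{fact}

\begin{proof}
Entropy is subadditive, with equality for independent variables. For (1), apply
this to the two terms of $\HH(X\mid Y)-\HH(X\mid W,Y)$, and use $\HH(W)\le k$.
For (2), apply it to the two terms of $\HH(W\mid Y)-\HH(W\mid X,Y)$. In (3), the
right side is the expected KL-divergence of the first distribution from the
second, so the claim is Pinsker's inequality.
\end{proof}

\end{document}
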